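# Stabilized greedy kernel algorithms for every Sobolev smoothness: Sharp uniformity & bounded Lebesgue constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy kernel algorithms choose interpolation points one at a time, and their stability depends on how these points are distributed. For the $\gamma$-stabilized algorithms, which include $P$-greedy, Wenzel, Santin and Haasdonk proved that the points are asymptotically uniform and that the Lebesgue constant is $O(\sqrt N)$, provided the kernel has Sobolev smoothness $\tau>d/2+1$.

We prove uniformity for all $\tau>d/2$ and determine the exact order of its dependence on $\gamma$. For Matérn-type kernels of any real order, we then show that the Lebesgue constant is bounded on $C^1$ domains in every dimension and on Lipschitz domains for $d\le3$. This holds for all quasi-uniform points and yields optimal uniform error rates for Hölder functions. The restriction on the dimension is necessary: for each $d\ge4$ we construct a Lipschitz domain on which the Lebesgue constant grows like a power of $N$.

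## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be compact, and let $k(x,y)=\Phi(x-y)$ with $\Phi$ real, even and continuous. Writing $\langle\xi\rangle:=1+|\xi|$, we assume that $k$ has *finite smoothness* $\tau>d/2$, that is,
$$c\langle\xi\rangle^{-2\tau}\le\hat\Phi(\xi)\le C\langle\xi\rangle^{-2\tau},$$
and we set $\nu:=\tau-d/2$. For $X=\{z_1,\dots,z_N\}\subset\Omega$, let $\Pi_Xf$ be the interpolant of $f$ from $V(X):=\operatorname{span}\{k(\cdot,z_j)\}$. Its accuracy is measured by the Power function $P_X$ and its stability by the Lebesgue constant $\Lambda_X$. Both depend on the *fill distance*, the *separation distance* and the *uniformity constant*
$$h_X:=\max_{x\in\Omega}\operatorname{dist}(x,X),\qquad q_X:=\min_{i\ne j}|z_i-z_j|,\qquad\rho_X:=h_X/q_X .$$
Families of sets with bounded $\rho_X$ are called asymptotically uniform, or quasi-uniform.

Greedy algorithms produce nested sets $X_N$, for which we write $P_N,h_N,q_N,\rho_N$. A sequence is *$\gamma$-stabilized*, $0<\gamma\le1$, if
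$$P_N(z_{N+1})\ge\gamma\,\|P_N\|_{L^\infty(\Omega)}\qquad\text{for all }N\ge0. \tag{1}$$
The case $\gamma=1$ is $P$-greedy. Wenzel, Santin and Haasdonk [20] introduced this class. On Lipschitz domains they proved $\|P_N\|_\infty\le C\gamma^{-2}N^{-\nu/d}$ and, under the additional hypothesis $\nu>1$,
$$q_{N+1}\ge c\gamma^{4-2/\nu}N^{-1/d},\qquad\rho_N\le C\gamma^{-4},\qquad\Lambda_{X_N}\le C\gamma^{-4\nu}\sqrt N .$$
For $\nu\le1$ they gave a weaker estimate, which yields uniformity in special cases such as $\Phi(x)=e^{-|x|}$. The factor $\gamma^{-2}$ was later reduced to $\gamma^{-1}$ by entropy methods [13, 16].

The factor $\sqrt N$ comes from De Marchi and Schaback [6], whose experiments suggested that $\Lambda_X$ stays bounded for quasi-uniform points. For integer $\tau$ this is known on closed manifolds [11], on infinite grids [3] and, by a recent result of Ehring, Vogel and Haasdonk [9], on intervals. We know of no such result for domains with boundary in dimension $d\ge2$.

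This paper contains three groups of results. First, we prove uniformity for all $\nu>0$, without a Lipschitz condition on $\Omega$:
$$\rho_N\le C\cdot\begin{cases}\gamma^{-1/\nu},&\nu<1,\\ \gamma^{-1}\sqrt{\log(e/\gamma)},&\nu=1,\\ \gamma^{-1},&\nu>1.\end{cases}$$
All three orders are attained, as are those of our bounds on $P_N$, $h_N$ and $q_N$.

Second, for a class containing all Matérn kernels, we prove $\Lambda_X\le C\rho_X^\tau$ if $\Omega$ is $C^1$, or if $\Omega$ is Lipschitz and $d\le3$. On $C^1$ domains this leads to the uniform rate $N^{-\beta/d}$ for $f\in C^\beta$, $0<\beta<\tau$. The earlier estimates, reviewed in [9], give $N^{1/2-\beta/d}$ and need $\beta>d/2$.

Third, we show that boundedness fails on Lipschitz domains in every dimension $d\ge4$. The same threshold occurs in the Agmon–Miranda maximum principle for polyharmonic functions [2, 14], and this analogy guided our work.

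Section 2 collects background material. Section 3 gives bounds on the Power function, which are used in Section 4 to describe the selected points. Section 5 treats the Lebesgue constant, and Section 6 contains the counterexample.

## 2 Kernel interpolation and geometric preliminaries

The constants $c,C>0$ may depend on $k$, $\Omega$ and fixed exponents, but never on $X$, $N$ or $\gamma$. Balls $B(x,r)$ are closed, $B_r:=B(0,r)$, and $\hat u(\xi):=\int u(x)e^{-ix\cdot\xi}dx$.

Let $L$ be the Fourier multiplier with symbol $1/\hat\Phi$, so that $L\Phi=\delta_0$. The native space on $\mathbb R^d$ is $H^\tau=H^\tau(\mathbb R^d)$ with the inner product $(u,v)_k=\langle Lu,v\rangle$, and $\Pi_X$ is the orthogonal projection onto $V(X)$ (see [19]). Moreover,
$$P_X(x)=\sup\{|u(x)|:\ \|u\|_k\le1,\ u|_X=0\}=\|k(\cdot,x)-\Pi_Xk(\cdot,x)\|_k,$$
and $\Lambda_X=\max_{x\in\Omega}\sum_j|l_j(x)|$, where $(l_j)$ is the Lagrange basis.

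Our standing assumption is that $\Omega$ has more than one point and
$$|\Omega\cap B(x,r)|\ge cr^d\qquad(x\in\Omega,\ 0<r\le\operatorname{diam}\Omega). \tag{2}$$
This is weaker than an interior cone condition. Comparing volumes gives three facts:

- Any $N$ points satisfy $h_X\ge cN^{-1/d}$ and $q_X\le CN^{-1/d}$.
- For every $n$, some set of at most $n$ points has fill distance at most $Cn^{-1/d}$.
- There is $c_1>0$ such that, for $x,r$ as in (2), some $y\in\Omega$ satisfies $c_1r\le|y-x|\le r$.

We also need the usual norming set argument [19, Ch. 3] under assumption (2).

**Lemma 2.1.** For each $m$ there are $K\ge2$ and $C$ with the following property. If $Kh_X\le\operatorname{diam}\Omega$, $x\in\Omega$ and $B=B(x,Kh_X)$, then $\|\pi\|_{L^\infty(B)}\le C\max_{X\cap B}|\pi|$ for all polynomials $\pi$ of degree at most $m$.

*Proof.* Rescale $B$ to $B_1$. The image $S$ of $\Omega\cap B(x,Kh_X/2)$ has measure at least $c$. Hence the Remez inequality [5] gives $\|\pi\|_{C^1(B_1)}\le C\sup_S|\pi|$, with $C$ independent of $K$. Each point of $S$ lies within $1/K$ of a node in $B_1$. Thus $\sup_S|\pi|$ exceeds the maximum over these nodes by at most $\|\pi\|_{C^1(B_1)}/K$, and this term is absorbed for large $K$. ∎

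## 3 Bounds on the Power function

We first estimate $P_X$ pointwise. For $0<t\le1$ define
$$\omega(t):=t^\nu\quad(\nu<1),\qquad \omega(t):=t\sqrt{\log(e/t)}\quad(\nu=1),\qquad\omega(t):=t\quad(\nu>1).$$
This is the modulus of continuity of $H^\tau$, since for $|y|\le1$
$$\|\delta_y-\delta_0\|^2_{H^{-\tau}}\asymp\int|e^{iy\cdot\xi}-1|^2\langle\xi\rangle^{-2\tau}d\xi\asymp\omega(|y|)^2. \tag{3}$$
It satisfies
$$(t/s)^{\min(\nu,1/2)}\le\omega(t)/\omega(s)\le t/s\qquad(0<s\le t\le1). \tag{4}$$

**Theorem 3.1.** For $x\in\Omega\setminus X$ and $t=\operatorname{dist}(x,X)$ it holds
$$c\,t^\nu\le P_X(x)\le C\,h_X^\nu\,\omega(t/h_X). \tag{5}$$
In particular $\|P_X\|_\infty\asymp h_X^\nu$. If $t\le q_X/2$, then also $P_X(x)\ge c\,q_X^\nu\,\omega(t/q_X)$.

*Proof.* Let $z$ be a node nearest to $x$.

i. *Lower bounds.* As in [6, 20] we use a bump function $\Psi$, supported in the open unit ball and equal to $1$ on $B_{1/2}$. The function $\Psi((\cdot-x)/t)$ vanishes on $X$ and has norm at most $Ct^{-\nu}$. This gives the left side of (5).

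For the last claim put $y=(x-z)/q_X$. By (3) there is $g$ with $\|g\|_{H^\tau}\le1$ and $g(y)-g(0)\ge c\omega(|y|)$. With $v=\Psi\cdot(g-g(0))$, the function $v((\cdot-z)/q_X)$ vanishes on $X$, has norm at most $Cq_X^{-\nu}$, and is at least $c\omega(|y|)$ at $x$.

ii. *Upper bound.* Let $\|u\|_k\le1$ and $u|_X=0$. Take $m=\lfloor\nu\rfloor$ and $r=Kh_X$, with $K$ from Lemma 2.1. If $r>\operatorname{diam}\Omega$, then $h_X\asymp1$ and the claim follows from (3), (4) and $\|u\|_\infty\le C$.

Otherwise let $v=r^{-\nu}u(x+r\,\cdot)$, so that $\int|\xi|^{2\tau}|\hat v|^2\le C$. Split $v=v_0+v_1$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. Then $\|v_1\|_{H^\tau}\le C$. Since $m+1>\nu$, the Cauchy–Schwarz inequality also gives $\|\nabla^{m+1}v_0\|_\infty\le C$.

Let $\pi$ be the Taylor polynomial of $v_0$ of degree $m$ at $0$. On $B_1$, the function $w=v-\pi$ satisfies $|w|\le C$ and $|w(y)-w(0)|\le C\omega(|y|)$. As $v$ vanishes at the rescaled nodes, Lemma 2.1 gives $\|\pi\|_{C^1(B_1)}\le C$. Therefore
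$$r^{-\nu}|u(x)|=|v(0)-v((z-x)/r)|\le C\omega(t/h_X).\qquad∎$$

The next rate is known from [13, 16]. For completeness we give a short determinant proof, in the spirit of [7].

**Proposition 3.2.** The kernel matrix $A$ of any $N$ points of $\Omega$ satisfies $(\det A)^{1/N}\le CN^{-2\nu/d}$. Consequently, every $\gamma$-stabilized sequence satisfies $\|P_N\|_\infty\le C\gamma^{-1}N^{-\nu/d}$.

*Proof.* Given $n$, choose a set $Y$ of at most $n$ points with $\|P_Y\|_\infty\le Cn^{-\nu/d}$. Projecting the $k(\cdot,z_j)$ onto $V(Y)$ and its complement splits $A$ into two Gram matrices. The first has rank at most $n$, and the second has trace at most $CNn^{-2\nu/d}$.

By Weyl's inequality, the decreasingly ordered eigenvalues of $A$ satisfy $\lambda_{2n}\le CNn^{-1-2\nu/d}$. Also $\lambda_1\le CN$. Hence $\det A\le(CN)^N(N!)^{-1-2\nu/d}$, which gives the first claim. The second follows from
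$$\det A=\prod_{n<N}P_n(z_{n+1})^2\ge(\gamma\|P_N\|_\infty)^{2N}.\qquad∎$$

## 4 Sharp uniformity of the selected points

The separation of the points is governed by $\gamma_*:=\omega^{-1}(\gamma)$. Explicitly, $\gamma_*=\gamma^{1/\nu}$ for $\nu<1$, $\gamma_*\asymp\gamma/\sqrt{\log(e/\gamma)}$ for $\nu=1$, and $\gamma_*=\gamma$ for $\nu>1$.

### 4.1 Estimates on the fill and separation distance

**Theorem 4.1.** Let $\tau>d/2$ and let $\Omega$ satisfy (2). Then every $\gamma$-stabilized sequence satisfies, for $N\ge2$,
$$h_N\le C\gamma^{-1/\nu}N^{-1/d},\qquad q_N\ge c\gamma_*N^{-1/d},\qquad\rho_N\le C/\gamma_* .$$

*Proof.* The first bound follows from Proposition 3.2 and $\|P_N\|_\infty\ge ch_N^\nu$. For $1\le n<N$ put $t_n=\operatorname{dist}(z_{n+1},X_n)$. By (1) and (5),
$$c\gamma h_n^\nu\le P_n(z_{n+1})\le Ch_n^\nu\,\omega(t_n/h_n).$$
So (4) gives $t_n\ge c\gamma_*h_n\ge c\gamma_*h_N$. Since $q_N=\min_{n<N}t_n$ and $h_N\ge cN^{-1/d}$, the other two bounds follow. ∎

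### 4.2 Optimality of the estimates

**Theorem 4.2.** For every $\gamma\in(0,1]$ and every $N\ge N_0(\gamma)$ the following hold.

i. Some $\gamma$-stabilized sequence has $q_N\le C\gamma_*N^{-1/d}$, and hence $\rho_N\ge c/\gamma_*$.

ii. Some $\gamma$-stabilized sequence has $h_N\ge c\gamma^{-1/\nu}N^{-1/d}$, and hence $\|P_N\|_\infty\ge c\gamma^{-1}N^{-\nu/d}$.

*Proof.* If $\gamma$ is bounded below, $P$-greedy has both properties, so let $\gamma$ be small. It suffices to construct the first $N$ points.

i. Run $P$-greedy for $N-1$ steps, so that $q:=q_{N-1}\asymp h_{N-1}\asymp N^{-1/d}$. Let $K$ be a large constant and $K\gamma_*\le1/2$. Choose $z_N\in\Omega$ with $c_1K\gamma_*q\le|z_N-z_1|\le K\gamma_*q$. By Theorem 3.1 and (4),
$$P_{N-1}(z_N)\ge c\,(c_1K)^{\min(\nu,1/2)}\,\gamma\,\|P_{N-1}\|_\infty .$$
Thus (1) holds for a suitable $K$ independent of $\gamma$ and $N$.

ii. Fix $x\in\Omega$ and put $R=\varepsilon\gamma^{-1/\nu}N^{-1/d}$ and $\Omega'=\{y\in\Omega:|y-x|\ge R\}$. For large $N$ we have $|\Omega'|\ge|\Omega|/2$, and each point of $\Omega$ lies within $CR$ of $\Omega'$.

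Start anywhere in $\Omega'$, and let $z_{n+1}$ be a point of $\Omega'$ farthest from $X_n$. For $n<N$ its distance $t_n$ to $X_n$ is at least $cN^{-1/d}$. Hence $h_n\le t_n+CR\le(1+C\varepsilon\gamma^{-1/\nu})t_n$, and (5) gives
$$P_n(z_{n+1})\ge c\,(\gamma^{1/\nu}+C\varepsilon)^{-\nu}\,\gamma\,\|P_n\|_\infty .$$
So (1) holds once $\varepsilon$ and $\gamma$ are below fixed constants. By construction $h_N\ge R$. ∎

## 5 Stability and uniform error estimates

We call $k$ *regular* if in addition $|\nabla^j\hat\Phi(\xi)|\le C_j\langle\xi\rangle^{-2\tau-j}$ for all $j$. This includes the Matérn kernels $\hat\Phi(\xi)=(1+|\xi|^2)^{-\tau}$ for all real $\tau>d/2$, with arbitrary length scales.

Write $x=(x',x_d)$ and $E_\phi:=\{x:x_d\le\phi(x')\}$. A closed set is *$M$-Lipschitz* if, near each boundary point and after a rigid motion, it coincides with $E_\phi$ for an $M$-Lipschitz function $\phi$. A $C^1$ domain has this property for every $M>0$. By $C^\beta$ we denote the Hölder–Zygmund space $B^\beta_{\infty,\infty}(\mathbb R^d)$, except that $C^m(B)$ for a ball $B$ has its classical meaning.

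**Theorem 5.1.** Let $k$ be regular. Assume that $\Omega$ is a $C^1$ domain, or that $\Omega$ is Lipschitz and $d\le3$. Then every finite $X\subset\Omega$ with at least two points satisfies
$$\Lambda_X\le C\rho_X^\tau,\qquad\|f-\Pi_Xf\|_{L^\infty(\Omega)}\le C\rho_X^\tau\,h_X^\beta\,\|f\|_{C^\beta}.$$
The second estimate holds for $0<\beta<\tau$ on $C^1$ domains, and for $0<\beta\le\nu+1/2$ on Lipschitz domains with $d\in\{2,3\}$.

The proof uses blow-up and a Liouville theorem, a scheme from elliptic regularity theory [15, 18]. If the Lebesgue constants were unbounded, rescaled interpolants would converge to a nonzero function that vanishes on a limit of $\Omega$ and solves a homogeneous equation outside it. We first develop the tools that exclude such functions.

### 5.1 Local estimates

For $0\le r\le1$, let $\mathcal S_r$ be the set of continuous even symbols $a$ that are smooth where $r+|\xi|>0$ and satisfy
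$$a(\xi)\ge c_0(r+|\xi|)^{2\tau},\qquad|\nabla^ja(\xi)|\le C_j'(r+|\xi|)^{2\tau-j}\quad(j\ge0).$$
The constants are fixed so that $1/\hat\Phi\in\mathcal S_1$. In Sections 5.1 and 5.2, $L$ is the multiplier of an arbitrary $a\in\mathcal S:=\bigcup_r\mathcal S_r$, and the estimates are uniform in $a$. Put $\|u\|_*:=\sup_x\langle x\rangle^{-\tau}|u(x)|$. We use four facts.

**(F1)** Each $\mathcal S_r$ is invariant under rotations. Passing from $u$ to $u(y+t\,\cdot)$ replaces $a\in\mathcal S_r$ by $t^{2\tau}a(\cdot/t)$, which lies in $\mathcal S_{tr}$ if $tr\le1$.

**(F2)** By a dyadic decomposition of $a$, the convolution kernel of $L$ is smooth off the origin, with $j$-th derivatives $O(|x|^{-d-2\tau-j})$. Hence $Lu$ is a distribution whenever $\|u\|_*<\infty$. Any sequence $a_n\in\mathcal S_{r_n}$ has a subsequence converging locally uniformly to some $a\in\mathcal S_{\lim r_n}$. If also $u_n\to u$ pointwise with $\|u_n\|_*$ bounded, then $L_nu_n\to Lu$ in distributions, by dominated convergence.

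**(F3)** Let $\eta,\tilde\eta$ be smooth cutoffs with $\tilde\eta=1$ near $\operatorname{supp}\eta$. Since $|a(\xi)-a(\zeta)|\le C\langle\xi-\zeta\rangle^{2\tau}\langle\zeta\rangle^{2\tau-1}$, Young's inequality shows that the commutator $[L,\eta]$ maps $H^s$ to $H^{s+1-2\tau}$. Writing $[L,\eta]u=[L,\eta](\tilde\eta u)-\eta L((1-\tilde\eta)u)$ and using (F2), we obtain
$$\|[L,\eta]u\|_{H^{s+1-2\tau}}\le C(\|\tilde\eta u\|_{H^s}+\|u\|_*). \tag{6}$$
For cutoffs in a fixed ball, $C$ is polynomially bounded in finitely many derivatives of $\eta$ and in the reciprocal distance between $\operatorname{supp}\eta$ and $\operatorname{supp}(1-\tilde\eta)$.

**(F4)** Let $E$ be Lipschitz, and let $T\in H^{-\tau}_{\rm loc}$ be supported in $E$. Then $\langle T,w\rangle=0$ for every compactly supported $w\in H^\tau$ that vanishes on $E$. Indeed, after a partition of unity one can translate $w$ away from $E$ and mollify.

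**Lemma 5.2.** Let $\|u\|_*<\infty$.

i. Let $u\in H^\tau(B_2)$, $F\in H^\tau$ and $g\in L^\infty$. If $\langle Lu-g,\varphi(u-F)\rangle=0$ for all test functions $\varphi$ supported in the interior of $B_2$, then
$$\|u\|_{H^\tau(B_1)}\le C(\|u\|_*+\|F\|_{H^\tau}+\|g\|_\infty).$$

ii. If $Lu=0$ in the interior of $B_2$, then $\|u\|_{C^m(B_1)}\le C_m\|u\|_*$ for all $m$.

The same holds for any other pair of concentric balls.

*Proof.* i. Let $w=u-F$, and let $A$ be the bracket on the right. Take cutoffs $\eta_j$ equal to $1$ on $B_{2-2^{-j}}$ and supported in $B_{2-3\cdot2^{-j-2}}$, and set $b_j=\|\eta_jw\|_{H^\tau}$. Pair the identity
$$L(\eta_jw)=[L,\eta_j]w+\eta_j(Lu-g)+\eta_j(g-LF)$$
with $\eta_jw$. The middle term drops out. By (6) and $1+a\ge c\langle\xi\rangle^{2\tau}$, there is $K\ge1$ with $b_j\le K^{j+1}(\|\eta_{j+1}w\|_{H^{\tau-1}}+A)$.

Now apply $\|v\|_{H^{\tau-1}}\le\varepsilon\|v\|_{H^\tau}+\varepsilon^{-\tau}\|v\|_{L^2}$ with $\varepsilon=\theta K^{-j-1}$, where $0<\theta<1$. This gives
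$$b_j\le\theta b_{j+1}+C_\theta K_1^jA,$$
with $K_1$ independent of $\theta$. After enlarging $K_1$, also $b_j\le K_1^{j+1}\|w\|_{H^\tau(B_2)}$. Iterating with $\theta=1/(2K_1)$ yields $b_0\le CA$.

ii. For cutoffs supported in the interior of $B_2$ we have $L(\eta u)=[L,\eta]u$. So (6) gives $\|\eta u\|_{H^{s+1}}\le C(\|\tilde\eta u\|_{H^s}+\|u\|_*)$, and we iterate from $s=0$. ∎

The next lemma uses translations along a cone. Estimate (7) is Savaré's argument [17], see also [4]. We need two further consequences of the same idea.

**Lemma 5.3.** Let $\phi$ be $M$-Lipschitz, and let $v\in H^{\tau-1/2}$ be real, compactly supported and zero on $E_\phi$. Assume that $Lv=f$ off $E_\phi$, where $f\in H^{1/2-\tau}$. Then $v\in H^\tau$.

If moreover $f\in H^{1-\tau}$, then $\sigma:=a|\hat v|^2$ and $A:=\int|\xi||\hat f||\hat v|$ satisfy
$$\int\sigma\min(t,|\xi|^2/t)\,d\xi\le CA\qquad(t>0), \tag{7}$$
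$$\int_{|\xi_d|<c|\xi'|}|\xi|\,\sigma\,d\xi\le CA\qquad(d\ge2), \tag{8}$$
with $c,C$ depending only on $M$ and $d$.

*Proof.* Fix a smooth probability density $\psi$ with compact support in $\{y_d>M|y'|\}$ and with $\psi(e_d)>0$. Put $\Theta=\operatorname{Re}\hat\psi$. For $s>0$, the convolutions of $v$ with $\psi(\cdot/s)$ and $(\Delta\psi)(\cdot/s)$ are test functions supported off $E_\phi$. Therefore
$$\int(\sigma-\hat f\bar{\hat v})\,\hat\psi(-s\xi)\,d\xi=0,\qquad\int(\sigma-\hat f\bar{\hat v})\,|\xi|^2\hat\psi(-s\xi)\,d\xi=0. \tag{9}$$

i. The first identity gives $|\int\sigma\,\Theta(s\xi)\,d\xi|\le\int|\hat f||\hat v|<\infty$ for $s\ne0$. Integrate in $s$ against a centered Gaussian density of variance $\varepsilon^2$. Fubini's theorem applies because $\int\sigma\langle\xi\rangle^{-1}<\infty$, and it gives
$$\int\sigma(\xi)\int\psi(y)e^{-\varepsilon^2(y\cdot\xi)^2/2}\,dy\,d\xi\le\int|\hat f||\hat v| .$$
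By monotone convergence as $\varepsilon\to0$, we get $\sigma\in L^1$, that is, $v\in H^\tau$.

ii. The first identity now holds for $s=0$ as well. Subtracting the case $s=1/t$ gives $\int\sigma\,(1-\Theta(\xi/t))\,d\xi\le CA/t$. Since $1-\Theta(\xi)\asymp\min(1,|\xi|^2)$, this is (7).

iii. For a unit vector $\theta$ put $\kappa(\theta):=\int_0^\infty\Theta(s\theta)\,ds=\pi\int_{\theta^\perp}\psi\ge0$. This function is continuous and positive where $\theta_d=0$. Hence $\kappa\ge c$ on a set $\{|\theta_d|<c|\theta'|\}$. Furthermore,
$$\int_{1/t}^\infty|\xi|^2\Theta(s\xi)\,ds=|\xi|\,\kappa(\xi/|\xi|)\,\mathbf 1_{|\xi|\le t}+O\big(\min(t,|\xi|^2/t)\big).$$
Integrate the second identity in (9) over $s>1/t$ and take real parts. The term with $f$ is $O(A)$, and by (7) so is the error term. Thus $\int_{|\xi|\le t}|\xi|\,\kappa\,\sigma\le CA$, and $t\to\infty$ gives (8). ∎

**Lemma 5.4.** Let $E$ be Lipschitz and $\max(0,\tau-1)<\lambda<\tau$. If $|u|\le C\operatorname{dist}(\cdot,E)^\lambda$ and $Lu=0$ off $E$, then $u\in H^\tau_{\rm loc}$.

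*Proof.* Write $\delta=\operatorname{dist}(\cdot,E)$. By (F1) and Lemma 5.2 ii, $u$ is smooth off $E$, and $|\nabla^ju|\le C_j\delta^{\lambda-j}$ where $0<\delta\le1$.

Let $\eta$ be a cutoff and $m>\lambda+1/2$. In a bounded set, the points within distance $t$ of $\partial E$ have measure $O(t)$. Splitting at distance $2m|y|$, we find for the $m$-th differences with small step $y$ that
$$\|\Delta_y^m(\eta u)\|_{L^2}^2\le C|y|^{2\lambda+1}.$$
Since $\lambda+1/2>\tau-1/2$, it follows that $u\in H^{\tau-1/2}_{\rm loc}$. For $\eta$ supported in a boundary chart, (6) shows that Lemma 5.3 applies to $v=\eta u$ and $f=[L,\eta]u$. ∎

### 5.2 A Liouville theorem

A *global solution* is a real $u\in H^\tau_{\rm loc}$ with $\|u\|_*<\infty$ such that $u=0$ on $E_\phi$ and $Lu=0$ off $E_\phi$, for some Lipschitz $\phi$ and some $a\in\mathcal S_0$. We say that $\mathcal L(M,\lambda)$ holds if every global solution with $M$-Lipschitz $\phi$ and $|u|\le C\langle x\rangle^\lambda$ is zero.

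By (F4), Lemma 5.2 i applies to global solutions with $F=g=0$. Together with (F2) and the compact Sobolev embedding, this gives a *compactness property*: if $\|u_n\|_*$, $\phi_n(0)$ and the Lipschitz constants of $\phi_n$ are bounded, then a subsequence of the global solutions $u_n$ converges locally uniformly to a global solution.

**Theorem 5.5.**

a) $\mathcal L(M,\lambda)$ holds for all $M$ if $\lambda<\nu+1/2$. For $d\ge2$ it also holds at $\lambda=\nu+1/2$.

b) $\mathcal L(0,\lambda)$ holds for all $\lambda<\tau$.

c) If $0\le\lambda<\tau$ and $\mathcal L(M,\lambda)$ holds, then $\mathcal L(M+\varepsilon,\lambda+\varepsilon)$ holds for some $\varepsilon>0$.

For differential operators and homogeneous solutions in cones, a) corresponds to a theorem of Kozlov and Maz'ya, see [12]. Its endpoint case is what we need for $d=3$.

*Proof.* We prove a) in parts i–iv, with $\lambda_0:=\nu+1/2$.

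i. *Fourier bounds.* Let $u$ be a global solution with $|u|\le C\langle x\rangle^{\lambda_0}$. Let $\eta$ be a cutoff equal to $1$ near $0$. For $R\ge1$ put
$$u_R=R^{-\lambda_0}u(R\,\cdot),\qquad v_R=\eta(\cdot/R)\,u,\qquad f_R=[L,\eta(\cdot/R)]u .$$
Since $2\lambda_0=2\tau-d+1$, the quantity $A$ of Lemma 5.3 is the same for $(v_R,f_R)$ as for the rescaled pair, whose first component is $\eta u_R$. By (6) and Lemma 5.2 i, it is at most $C\|u_R\|_*^2$, which is bounded in $R$. So (7) gives
$$\int_{|\xi|\ge t}|\xi|^{2\tau}|\hat v_R|^2\le Ct^{-1}\|u_R\|_*^2,\qquad\text{and hence}\qquad\int_{t\le|\xi|\le2t}|\hat v_R|\le Ct^{-\lambda_0}. \tag{10}$$
As $R\to\infty$, $v_R\to u$ as tempered distributions. Thus off the origin $\hat u$ is a function $U$, and $\hat v_R\to U$ weakly in $L^2$ on each annulus.

If $\liminf\|u_R\|_*=0$, then $U=0$. In that case $u$ is a polynomial vanishing on $E_\phi$, so $u=0$. This proves a) for $\lambda<\lambda_0$. For $d\ge2$, (8) and weak lower semicontinuity also give
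$$\int_{|\xi_d|<c|\xi'|}|\xi|^{2\tau+1}|U|^2<\infty. \tag{11}$$

ii. *Reduction to a conical spectrum.* Let $d\ge2$ and suppose $u\ne0$. Then $\liminf\|u_R\|_*>0$. Since $|u_R|\le C\langle x\rangle^{\lambda_0}$ and $\lambda_0<\tau$, the supremum of $|u_R|$ over some fixed ball stays bounded below. By compactness, a subsequence of $u_R$ converges to a nonzero global solution with the same growth.

The integral (11) is invariant under this rescaling. Its part over a fixed annulus, computed for $u_R$, therefore tends to $0$. Replacing $u$ by the limit, we may assume that $U=0$ on $\{|\xi_d|<c|\xi'|\}$.

iii. *Vanishing moments.* Let $O_1$ be the interior and $O_2$ the complement of $E_\phi$. Put $V_1=|\xi|^{2m}U$ with an integer $m\ge\tau$, and $V_2=aU$. By (10), $|\xi|^{2m}\hat v_R$ and $a\hat v_R$ have uniformly small mass near the origin. Hence $V_1$ and $V_2$ are locally integrable, and they are the Fourier transforms of $(-\Delta)^mu$ and $Lu$. We claim that for all multiindices $\alpha$,
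$$\int(\xi'/\xi_d)^\alpha\,V_i\,\bar{\hat\varphi}\,d\xi=0\qquad\text{for all }\varphi\in C_c^\infty(O_i). \tag{12}$$
Here $\xi'/\xi_d$ is bounded where $V_i\ne0$, so the integrals converge. The case $\alpha=0$ is clear.

Suppose (12) holds for $\alpha$, and let $j<d$. Let $\varphi_t$ be the translate of $\varphi$ by $-te_d$ if $i=1$ and by $te_d$ if $i=2$. For $t\ge0$ it is supported in $O_i$. Put
$$J(t)=\int(\xi_j/\xi_d)(\xi'/\xi_d)^\alpha\,V_i\,\overline{\hat\varphi_t}\,d\xi .$$
Applying (12) to $\partial_j\varphi_t$ gives $J'(t)=0$, and the Riemann–Lebesgue lemma gives $J(t)\to0$ as $t\to\infty$. So $J(0)=0$, which proves the claim.

iv. *Decomposition into plane waves.* By (12), the image of the measure $V_i\bar{\hat\varphi}\,d\xi$ under $\xi\mapsto b=\xi'/\xi_d$ has compact support and vanishing moments. It is therefore zero.

Fix a test function $\varphi_0$ supported in $B_1$ with $\int\varphi_0=1$. Apply the last observation to $\varphi_0(\cdot-x)$, for all rational $x$ with $B(x,1)\subset O_i$. It follows that, for almost every $b$, the continuous function
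$$G_{i,b}(t)=\int_{\mathbb R}V_i(sb,s)\,\overline{\hat\varphi_0(sb,s)}\,|s|^{d-1}e^{ist}\,ds$$
vanishes at $t=b\cdot x'+x_d$ whenever $B(x,1)\subset O_i$.

The function $b\cdot x'+\phi(x')$ is bounded for at most one $b$. If it is unbounded above, the values $t$ for $i=1$ fill $\mathbb R$. If it is unbounded below, those for $i=2$ do. So for almost every $b$, one of $G_{1,b}$ and $G_{2,b}$ vanishes identically. As $\hat\varphi_0$ has isolated zeros on each line through $0$, we get $U=0$ almost everywhere. Hence $u=0$, a contradiction. This proves a).

v. *Proof of b).* Let $\phi$ be constant and $|u|\le C\langle x\rangle^\lambda$. Put $\alpha=\min(\nu,1)/2$. By Lemma 5.2 i, the functions $R^{-\lambda}u(R\,\cdot)$ are uniformly $\alpha$-Hölder on $B_1$. So for $y_d=0$, the difference $u(\cdot+y)-u$ is a global solution with growth exponent $\max(\lambda-\alpha,0)$.

By induction on $\lceil\lambda/\alpha\rceil$, starting from a) at exponent $0$, this difference vanishes. Hence $u$ depends only on $x_d$, and it is a global solution in dimension one for the symbol $a(0,\cdot)$. In dimension one $\nu+1/2=\tau$, so a) gives $u=0$.

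vi. *Proof of c).* Otherwise there are nonzero $u_n$ violating $\mathcal L(M+1/n,\lambda+1/n)$, and we may assume $\phi_n(0)=0$. Choose $R_n\ge1$ at which $R^{-\lambda-1/n}\|u_n\|_{L^\infty(B_R)}$ is at least half its supremum over $R\ge1$. Then
$$w_n=u_n(R_n\cdot)/\|u_n\|_{L^\infty(B_{R_n})}$$
satisfies $\|w_n\|_{L^\infty(B_1)}=1$ and $|w_n|\le2\langle x\rangle^{\lambda+1/n}$. A limit of the $w_n$ violates $\mathcal L(M,\lambda)$. ∎

### 5.3 Estimate on the Lebesgue constant

From now on $L$ again has the symbol $1/\hat\Phi$. Let $S_r$ be a smooth even frequency cutoff, equal to $1$ for $|\xi|\le1/r$ and to $0$ for $|\xi|\ge2/r$. Summing dyadic blocks gives, for bounded $r$ and $0<\beta<\tau$,
$$\|g-S_rg\|_\infty+r^{2\tau}\|LS_rg\|_\infty\le Cr^\beta\|g\|_{C^\beta}. \tag{13}$$
Both parts of Theorem 5.1 follow from one estimate.

**Proposition 5.6.** Let $k$ be regular and let $\Omega$ be $M$-Lipschitz. Assume $\mathcal L(M,\lambda)$ for some $\lambda$ with $\max(0,\tau-1)<\lambda<\tau$. Write $h=h_X$, and let $g$ satisfy
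$$\operatorname{supp}\hat g\subset B_{2/h},\qquad\|g\|_{C^\lambda}\le h^{-\lambda},\qquad\|g\|_{H^\tau}\le h^{-\tau}.$$
If $s\in V(X)$ and $|s-g|\le\rho_X^{-\tau}$ on $X$, then $\|s-g\|_{L^\infty(\Omega)}\le C$.

*Proof.* Suppose not. Then there are sets $X^{(n)}$ with fill distances $h_n$, and functions $s_n,g_n$ as above, such that $e_n=s_n-g_n$ satisfies $\|e_n\|_{L^\infty(\Omega)}\ge n^{2\tau+1}$. We pass to subsequences without mention.

i. *Extending the data.* Let $F_n$ be the sum of bump functions of radius $\min(q_{X^{(n)}},h_n)/2$ that matches $e_n$ on $X^{(n)}$. With $\rho=\rho_{X^{(n)}}$ we have $\|\nabla^jF_n\|_\infty\le C_j\rho^{j-\tau}h_n^{-j}$. Interpolating between integer orders gives, for each cutoff $\eta$,
$$\|F_n\|_{H^\tau}\le Ch_n^{-\tau},\qquad\|\eta\,F_n(y+r\,\cdot)\|_{H^\tau}\le C_\eta(r/h_n)^\tau\quad(r\ge h_n). \tag{14}$$
Since $s_n=\Pi_{X^{(n)}}(g_n+F_n)$, we get $\|e_n\|_\infty\le Ch_n^{-\tau}$. Hence $t_n:=nh_n\to0$.

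ii. *Rescaling.* Put $\delta=\min(\operatorname{dist}(\cdot,\Omega),1/2)$. As $e_n$ vanishes at infinity, $|e_n|/(t_n+\delta)^\lambda$ attains its maximum over $\mathbb R^d$ at some $y_n$. Define
$$r_n=t_n+\delta(y_n),\qquad m_n=|e_n(y_n)|,\qquad\theta_n=t_n/r_n,\qquad E_n=(\Omega-y_n)/r_n .$$
Then
$$m_n\ge n^{2\tau+1}(r_n/t_n)^\lambda\ge n^{\tau+1}(r_n/h_n)^\lambda .$$
Set $u_n=(s_n-S_{r_n}g_n)(y_n+r_n\cdot)/m_n$, and let $L_n$ be the rescaled operator from (F1). By (13) and the choice of $y_n$,
$$|u_n(0)|\to1,\qquad|u_n(x)|\le\min\big(\langle x\rangle,\ \theta_n+\operatorname{dist}(x,E_n)\big)^\lambda+C/n. \tag{15}$$
Moreover, $|u_n|\le C/n$ at the rescaled nodes. Also, $L_nu_n$ is a combination of point masses at these nodes plus a function bounded by $C/n$.

We may assume that $r_n\to r$, that $\theta_n\to\theta$, that the symbols converge to that of an operator $L_\infty$, and that $E_n$ converges locally to a closed set $E$. If $r=0$, then $E$ is $\mathbb R^d$ or a rigid image of some $E_\phi$ with $M$-Lipschitz $\phi$. If $r>0$, then $E$ is empty or a scaled translate of $\Omega$.

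iii. *The limit.* We show that $u_n$ converges pointwise to some $u\in H^\tau_{\rm loc}$ with $u=0$ on $E$ and $|u(0)|=1$.

Suppose first that $\theta>0$. At the rescaled nodes, $u_n$ equals $(F_n+g_n-S_{r_n}g_n)(y_n+r_n\cdot)/m_n$. By (13), (14) and Bernstein's inequality, the $H^\tau$ norm of this function on a fixed ball is at most
$$C(r_n/h_n)^{\lambda+\tau}/m_n\le C\theta_n^{-\tau}/n .$$
So Lemma 5.2 i bounds $u_n$ in $H^\tau_{\rm loc}$, and $u_n\to u$ locally uniformly. The rescaled nodes have fill distance at most $1/n$ in $E_n$, whence $u=0$ on $E$.

Suppose now that $\theta=0$. Then $0\notin E$, because $\operatorname{dist}(0,E_n)\ge1-\theta_n$. Lemma 5.2 i gives locally uniform convergence off $E$, and (15) gives $u_n\to0$ on $E$. If $E$ is empty, the limit lies in $H^\tau_{\rm loc}$ already. Otherwise it satisfies $|u|\le\operatorname{dist}(\cdot,E)^\lambda$, and $L_\infty u=0$ off $E$ by (F2). So $u\in H^\tau_{\rm loc}$ by Lemma 5.4.

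iv. *Contradiction.* In both cases $L_\infty u=0$ off $E$ and $|u|\le\langle x\rangle^\lambda$. If $r=0$, then $u=0$, either trivially or by $\mathcal L(M,\lambda)$.

If $r>0$, then $L_\infty$ is invertible on tempered distributions, and $L_\infty u\in H^{-\tau}$ has compact support. So $u\in H^\tau$, and (F4) gives $\langle L_\infty u,u\rangle=0$. Again $u=0$, which contradicts $|u(0)|=1$. ∎

*Proof of Theorem 5.1.* On a $C^1$ domain, Theorem 5.5 b) and c) allow any $\lambda\in(\max(0,\tau-1),\tau)$ in Proposition 5.6. This includes $d=1$. For $d\in\{2,3\}$ we have $\tau-1\le\nu+1/2<\tau$, so a) and c) allow some $\lambda>\nu+1/2$. Taking $g=0$ gives $\Lambda_X\le C\rho_X^\tau$.

Now let $\beta\le\lambda$. After a cutoff we may assume that $f$ is supported in a fixed ball and $\|f\|_{C^\beta}=1$. Then $f$ is also bounded in $B^\beta_{2,\infty}$. With $h=h_X$ we therefore have
$$\|f-S_hf\|_\infty\le Ch^\beta,\qquad\|S_hf\|_{C^\lambda}\le Ch^{\beta-\lambda},\qquad\|S_hf\|_{H^\tau}\le Ch^{\beta-\tau}.$$
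Apply Proposition 5.6 to $\Pi_Xf$ and $S_hf$, both divided by $C\rho_X^\tau h^\beta$. ∎

### 5.4 Consequences for the greedy algorithms

**Corollary 5.7.** Let $(X_N)$ be $\gamma$-stabilized and $N\ge2$.

i. *Smallest eigenvalue:* For every kernel of finite smoothness $\tau>d/2$,
$$c\gamma_*^{2\nu}N^{-2\nu/d}\le\lambda_{\min}(X_N)\le CN^{-2\nu/d}.$$

ii. *Lebesgue constant:* Under the assumptions of Theorem 5.1, $\Lambda_{X_N}\le C\gamma_*^{-\tau}$. Moreover, $\Pi_{X_N}f\to f$ uniformly on $\Omega$ for every continuous $f$.

iii. *Hölder functions:* Under the same assumptions, and for $\beta$ as in Theorem 5.1,
$$\|f-\Pi_{X_N}f\|_{L^\infty(\Omega)}\le C\gamma_*^{-\tau}\gamma^{-\beta/\nu}N^{-\beta/d}\|f\|_{C^\beta}.$$

*Proof.* For i, combine $\lambda_{\min}(X)\ge cq_X^{2\nu}$ [19, Ch. 12] with Theorem 4.1, and use Proposition 3.2 for the upper bound. For ii and iii, insert Theorem 4.1 into Theorem 5.1. Convergence for continuous $f$ follows by density of the smooth functions. ∎

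The order $N^{-\beta/d}$ is optimal among all methods using $N$ samples, as a bump function placed between the samples shows.

## 6 A counterexample in dimension four and higher

We now show that Theorem 5.1 does not extend to all Lipschitz domains. Throughout this section $d\ge4$ and $\Phi(x)=e^{-|x|}$, so that $\tau=(d+1)/2$. The words even, odd and symmetric refer to the reflection $x_1\mapsto-x_1$.

**Theorem 6.1.** For every $\varepsilon>0$ there is a symmetric, star-shaped Lipschitz domain $\Omega$ such that all symmetric $X\subset\Omega$ with small fill distance satisfy
$$\Lambda_X\ge c\,q_X^{1+\varepsilon}\,h_X^{-(d-1)/2+\varepsilon}.$$
In particular, for some $\gamma>0$ there is a $\gamma$-stabilized sequence with $\Lambda_{X_N}\ge cN^{(d-3)/(2d)-\varepsilon}$ for infinitely many $N$.

The domain is the ball $B:=B_1$ with a thin cone attached. Thin cones are also the classical obstruction to the Agmon–Miranda principle [2]. We construct a function that $V(X)$ approximates well, but whose interpolant is inaccurate at the tip. It is a "large solution" of the kind studied in [10].

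**Lemma 6.2.** There are points $p\notin B$ and $p'\in\operatorname{int}B$ in the hyperplane $\{x_1=0\}$, and an odd function $W$, such that:

- $W=0$ on $B$ and $LW=0$ off $B$;
- $W\in C^\beta$ for all $\beta<\tau-1$, and $W$ is of class $H^\tau$ near the segment $[p,p']$;
- $\partial_1W(p)\ne0$.

*Proof.* Let $Q$ be the $(\cdot,\cdot)_k$-orthogonal projection onto the functions vanishing on $B$. It commutes with $O(d)$, and $LQf=Lf$ off $B$.

i. *Construction.* For a radial Schwartz function $f$ put $W_0=\partial_1Qf-Q\partial_1f$. Then $W_0=0$ on $B$ and $LW_0=0$ off $B$. By equivariance, $W_0(x)=x_1w(|x|)$.

Suppose $W_0=0$ for all such $f$. By rotation, $\partial_jQf=Q\partial_jf$ for all $j$. For radial Schwartz functions $f,g$, the form $(Q\Delta f,g)_k=-\sum_j(\partial_jf,Q\partial_jg)_k$ is then symmetric. So $(Qe^{t\Delta}f,e^{(1-t)\Delta}g)_k$ does not depend on $t\in[0,1]$, and hence $Qe^\Delta f=e^\Delta Qf$. For nonzero $f\ge0$ supported off $B$, this says that the positive function $e^\Delta f$ vanishes on $B$, which is false.

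Thus we can fix $f$ with $W_0\ne0$. Choose $p\notin B$ in the hyperplane with $\partial_1W_0(p)=w(|p|)\ne0$.

ii. *Regularity.* Apply (7) to $\eta Qf$ for cutoffs $\eta$ in boundary charts. This shows that $Qf\in H^s$ near $\partial B$ for all $s<\tau+1/2$. So for $s<\tau-1/2$, the function $W_0=x_1w$ and all its iterated angular derivatives lie in $H^s$ near $\partial B$.

Any function with this property is $C^\beta$ near $\partial B$ for $\beta<s-1/2$. Indeed, in local polar coordinates its Fourier transform is square integrable against $\langle\xi\rangle^{2s}\langle\xi'\rangle^m$ for every $m$, and the Cauchy–Schwarz inequality applies.

iii. *Localization.* Take two segments in the hyperplane from $p$ to interior points of $B$ that cross $\partial B$ at different points. Let $\chi$ be an even cutoff, equal to $0$ near the first crossing and to $1$ near the second. Put
$$Z=QL^{-1}[L,\chi]W_0,\qquad W_1=\chi W_0-Z,\qquad W_2=(1-\chi)W_0+Z .$$
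By (F3), and since $Q$ and $L$ commute with rotations, $Z$ and all its angular derivatives lie in $H^\tau$.

Both $W_i$ are odd, vanish on $B$, and satisfy $LW_i=0$ off $B$. Hence $W_i=\Phi*LW_i$ is smooth off $B$, with derivatives decaying at infinity. By ii, $W_i\in C^\beta$ for $\beta<\tau-1$. Moreover, $W_i$ is of class $H^\tau$ near the $i$-th segment. Since $W_1+W_2=W_0$, one of the two has $\partial_1W_i(p)\ne0$. ∎

*Proof of Theorem 6.1.* We may assume that $\varepsilon$ is small. For small $\theta>0$ let $\Omega$ be the union of $B$ and the convex hull of $\{p\}\cup B(p',\theta)$. It is star-shaped with respect to $B(p',\theta)$, hence Lipschitz. For symmetric $X\subset\Omega$, the error $e:=W-\Pi_XW$ is odd.

i. *The axis carries no odd distribution.* Let $\ell$ be the line through $p$ and $p'$. Every odd $T\in H^{-\tau}_{\rm loc}$ supported in $\ell$ is zero. Indeed, after an even cutoff, $\hat T$ is a polynomial in the $d-1$ variables normal to $\ell$. As $2\tau=d+1$, the condition $\langle\xi\rangle^{-\tau}\hat T\in L^2$ forces degree zero. Being odd in the normal variable $\xi_1$, it vanishes.

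Let $F\in H^\tau$ be $W$ times an even cutoff that equals $1$ near $[p,p']$. Then $F=W$ on $\Omega$ for small $\theta$. An odd element of $H^{-\tau}$ supported in $B\cup\ell$ is supported in $B$, so it annihilates $F$ by (F4). By the Hahn–Banach theorem, $F$ is an $H^\tau$-limit of test functions $\varphi$ supported off $B\cup\ell$.

Each such $\varphi$ vanishes on $\Omega$ for small $\theta$, and then $\Pi_XW=\Pi_X(F-\varphi)$. Therefore
$$\sup_{X\subset\Omega}\|\Pi_XW\|_{L^\infty(\mathbb R^d)}\to0\qquad(\theta\to0). \tag{16}$$

ii. *The slope at the tip persists.* We use a compactness iteration as in [1]. Move the origin to $p$. Call a pair $(r,b)$ *good* if $u=e(r\,\cdot)/(br)$ satisfies
$$|u(x)-x_1|\le\varepsilon\max(1,|x|)^{3/2}\qquad(x\in\mathbb R^d).$$
We claim that there is $\theta_0>0$, independent of $X$, with the following property: if $\theta,r\le\theta_0$ and $(r,b)$ is good, then $(r/16,bb')$ is good for some $b'$ with $|b'-1|\le\varepsilon$.

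Otherwise take counterexamples $u_n$ with $\theta_n,r_n\to0$. On any fixed ball and for large $n$, $L_nu_n$ consists of point masses at zeros of $u_n$. By Lemma 5.2 i, a subsequence converges locally uniformly to an odd $u\in H^\tau_{\rm loc}$. By (F2), $(-\Delta)^\tau u$ is supported in $\ell$, so it vanishes by i. Thus $u$ is a polynomial. Its growth and oddness give $u=b'x_1$, with $|b'-1|\le\varepsilon$.

Now consider $16u_n(x/16)/b'-x_1$. On $B_{16}$ it tends to $0$ uniformly. For $|x|\ge16$ it is bounded by $(16/b')\cdot2\varepsilon(|x|/16)^{3/2}\le\varepsilon|x|^{3/2}$. This contradiction proves the claim.

With $b_0=\partial_1W(0)$ we have $|W(x)-b_0x_1|\le C|x|^{3/2}$ on $\mathbb R^d$. Choose first $r_0$ and then, by (16), $\theta$ so small that $(r_0,b_0)$ is good for every symmetric $X$. This fixes $\Omega$. By induction there are good pairs $(r_j,b_j)$ with $r_j=16^{-j}r_0$ and
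$$|b_j|\ge(1-\varepsilon)^j|b_0|\ge cr_j^\varepsilon .$$

iii. *Lower bound on the error.* Let $r_j$ be the largest of these radii that is at most $q_X/8$, and let $u$ be the corresponding function. As $\Pi_XW$ is odd, its coefficients vanish at nodes with $x_1=0$. All other nodes have $|x_1|\ge q_X/2$ by symmetry.

So Lemma 5.2 ii bounds $\|u\|_{C^2(B_1)}$ by a constant depending only on $d$. Together with $|u-x_1|\le\varepsilon$ on $B_1$, this gives $|\partial_1u-1|\le C\sqrt\varepsilon\le1/2$ on $B_{1/2}$. Hence $|u|\ge|x_1|/2$ there. The rescaled cone contains a point of $B_{1/2}$ with $x_1\ge c\theta$, and so
$$\|e\|_{L^\infty(\Omega)}\ge c\,q_X^{1+\varepsilon}. \tag{17}$$

iv. *Upper bound on the error.* Let $h=h_X$ and $\beta=\tau-1-\varepsilon$. Fix $x\in\Omega$ and put $\mu=\delta_x-\sum_jl_j(x)\delta_{z_j}$. Its total variation is at most $2\Lambda_X$, and $G:=\Phi*\mu$ vanishes on $X$.

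Let $B^h$ be the $h$-neighborhood of $B$, and let $y\in B^h$. By Lemma 2.1 and duality, there are weights $c_j$ on nodes within $Ch$ of $y$, with $\sum|c_j|\le C$, that reproduce at $y$ all polynomials of degree at most $d+1$. The function $\Phi$ is Lipschitz and $|\nabla^{d+2}\Phi(z)|\le C|z|^{-d-1}$. So, as in [8], Taylor's formula gives
$$\Big|\Phi(y-z)-\sum_jc_j\Phi(z_j-z)\Big|\le Ch\,\langle(y-z)/h\rangle^{-d-1}\qquad(z\in\mathbb R^d).$$
Integrating in $z$ against $\mu$, and then in $y$, yields $\|G\|_{L^1(B^h)}\le C\Lambda_Xh^{2\tau}$.

Let $W_h$ be the mollification of $W$ at scale $h$, by a test function supported in $B_1$ whose moments of orders $1,\dots,d+2$ vanish. Then $\|W-W_h\|_\infty\le Ch^\beta$ and $\|LW_h\|_\infty\le Ch^{\beta-2\tau}$, and $LW_h$ is supported in $B^h$. Hence
$$|e(x)|=\Big|\langle\mu,W-W_h\rangle+\int G\,LW_h\Big|\le C\Lambda_Xh^\beta .$$
Together with (17), this proves the first assertion.

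v. *A stabilized sequence.* For $j\ge j_0$, the grids $Y_j=\Omega\cap2^{-j}\mathbb Z^d$ are nested and symmetric, with fill and separation distances of order $2^{-j}$. Enumerate them level by level. If $Y_j\subset X_N\subsetneq Y_{j+1}$, then $\operatorname{dist}(z_{N+1},X_N)\ge2^{-j-1}\ge ch_N$. By (5), the sequence is $\gamma$-stabilized for some $\gamma>0$. The first assertion applies whenever $X_N=Y_j$, and then $N\asymp2^{jd}$. ∎

## 7 Conclusion and Outlook

The points of every $\gamma$-stabilized algorithm are asymptotically uniform in the whole range $\tau>d/2$, and the bounds on $P_N$, $h_N$, $q_N$ and $\rho_N$ are optimal in both $N$ and $\gamma$. For regular kernels the Lebesgue constants are bounded on all $C^1$ domains. They are bounded for all regular kernels and all Lipschitz domains if and only if $d\le3$.

Several questions are not settled here. The constant in Theorem 5.1 comes from a compactness argument and is not explicit, and we do not claim that the power $\rho_X^\tau$ is optimal. Kernels that satisfy only the two-sided Fourier bound are covered by Section 4, but not by Theorem 5.1. Finally, for $d\ge4$ we have not determined the worst growth exponent on Lipschitz domains, which for $e^{-|x|}$ lies between $(d-3)/(2d)$ and $1/2$, nor whether the Lebesgue constants of the cube are bounded.
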